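\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\newcommand{\tn}[1]{\|#1\|_{\mathcal T}}

\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Banach space actions and averaging over links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Laat and de la Salle showed that a group acting geometrically on a $2$-complex whose links have a good enough two-sided spectral gap has the fixed point property on a given uniformly curved Banach space. We give a one-page proof of this theorem. By the triangle inequality, averaging an equivariant map over the neighbours of each vertex contracts its energy, so that the iterated averages converge to a fixed point.

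The argument uses no uniform convexity, duality or reflexivity. As a by-product, the underlying criterion in terms of vector-valued Markov operators holds for every Banach space.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $X$ be a Banach space. Following Bader, Furman, Gelander and Monod \cite{BFGM}, one says that a discrete group has property (F$_X$) if it cannot act on $X$ by affine isometries without fixing a point. For countable groups, requiring this for all Hilbert spaces amounts to Kazhdan's property (T).

A method originating in the work of Garland \cite{Gar} derives such properties from the local structure of a complex on which the group acts. In dimension $2$, Ballmann and \'Swi\k{a}tkowski \cite{BS} and \.{Z}uk \cite{Zuk} obtained property (T) when the random walk on each link has second eigenvalue below $\frac12$. Versions for Banach spaces, based on Poincar\'e inequalities in the links, were found by Bourdon \cite{Bou}, Nowak \cite{Now} and Oppenheim \cite{Opp14}.

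De Laat and de la Salle \cite{dLdlS} discovered that for Pisier's class of uniformly curved spaces, which contains the $L^p$-spaces with $1<p<\infty$, it is enough to know the ordinary eigenvalues of the links, provided that they are controlled from both sides. They applied this to random groups in the triangular model, and Orlef and Odrzyg\'o\'zd\'z recently applied it to the square model \cite{OO}. The purpose of this article is to give a short and elementary proof of their criterion.

\subsection{Statement of the main results}
By a \emph{$2$-complex} we mean a connected, locally finite simplicial complex of dimension $2$ in which every edge lies in a triangle. These conventions are implicit in \cite[Theorems A and B]{dLdlS}: connectedness is assumed in their proof, and the last condition is needed to define the random walks on the links. An action on a $2$-complex is called \emph{geometric} if it is simplicial, properly discontinuous and cocompact. For a link $L$, we write $A_L$ for its Markov operator, $\nu$ for its stationary measure and $\Pi_L$ for the projection $f\mapsto\int f\,d\nu$ onto the constants (see Section \ref{sec:prelim}).

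\begin{thmA}[de Laat--de la Salle]\label{thm:A}
For every uniformly curved Banach space $X$, there is an $\varepsilon(X)>0$ such that property (F$_X$) holds for every group acting geometrically on a $2$-complex whose links $L$ all satisfy $\|A_L\|_{B(L^2_0(L,\nu))}<\varepsilon(X)$.
\end{thmA}

As in \cite{dLdlS}, we deduce this from a vector-valued criterion.

\begin{thmA}\label{thm:B}
Let $X$ be any Banach space, and let $1\leq p<\infty$. Suppose that $\Gamma$ acts geometrically on a $2$-complex whose links $L$ all satisfy
\[
  \|A_L-\Pi_L\|_{B(L^p(L,\nu;X))}<\tfrac12.
\]
Then $\Gamma$ has property (F$_X$). The condition on $L$ holds in particular whenever $\|A_L\|_{B(L^p_0(L,\nu;X))}<\frac14$.
\end{thmA}

This contains \cite[Theorem B]{dLdlS}, in which $X$ is superreflexive, $p>1$, and $\frac14$ is replaced by a constant depending on $p$ and $X$. The constant $\frac12$ is optimal (Remark \ref{rem:sharp}), and explicit values of $\varepsilon(X)$ are given in Remark \ref{rem:constants}.

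The idea of the proof is the following. Given an equivariant map $\varphi$ from the vertices of the complex to $X$, let $P\varphi(u)$ be its average over the link of the vertex $u$, and let $Q\varphi(u,v)$ be its average over the vertices that form a triangle with the edge $\{u,v\}$. The hypothesis on the link of $u$ says that, in the mean, $Q\varphi(u,v)$ is close to $P\varphi(u)$. The hypothesis on the link of $v$ says that the same point is close to $P\varphi(v)$. Hence $P\varphi(u)$ is close to $P\varphi(v)$, and it remains to iterate $P$.

\subsection{Relation to other work}
The proof of Theorem \ref{thm:A} in \cite{dLdlS} rests on two theorems of Pisier: uniformly curved spaces are superreflexive \cite{Pis10}, and superreflexive spaces have an equivalent uniformly convex norm of power type \cite{Pis75}. After an invariant renorming and a change of exponent by interpolation, uniform convexity gives a Poincar\'e inequality with constant less than $1$ in each link. An iteration then produces a fixed point.

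The closest earlier work, and the simplest earlier proof that we know, is due to Oppenheim \cite[Theorem 1.1]{Opp23a}. He proved Theorem \ref{thm:B} for reflexive $X$ and $p=2$, with the same constant $\frac12$, and he was the one who removed uniform convexity from the argument. His theorem also covers higher cohomology and unimodular locally compact groups, which we do not consider. His proof works with equivariant cochains and a variant of Nowak's duality criterion \cite{Now} for the vanishing of cohomology. It assumes reflexivity, so that the passage to Theorem \ref{thm:A} still calls on the first of Pisier's theorems. The proof below needs no dual representation, no adjoint of the differential, no vanishing criterion and neither of Pisier's theorems. For criteria under different hypotheses, designed for the Gromov density model, see \cite{Opp23b,Opp26}.

Several of our ingredients are classical. The weighted sum over orbits in Lemma \ref{lem:count} is that of \cite{BS}. Decreasing the energy of an equivariant map step by step is the scheme of \cite{Opp14} and \cite[Section 4]{dLdlS}, and iterated averages were used to find fixed points by Gromov \cite{Gro} and by Naor and Silberman \cite{NS}. Identity \eqref{eq:local} is a form of Garland's localization, which also underlies \cite{Opp23a} and the comparison of upper and lower random walks on high-dimensional expanders \cite{DDFH}. Our contribution is the observation that this identity and the triangle inequality already show that $P$ contracts the energy, whatever the norm (Proposition \ref{prp:contraction}).

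The results of \cite{dLdlS} on random groups combine Theorem \ref{thm:A} with separate estimates on random graphs, which we do not revisit.

\subsection{Organization of the article}
Section \ref{sec:prelim} contains the definitions. The energy estimate is proved in Section \ref{sec:energy}, and the two theorems are deduced from it in Section \ref{sec:proofs}. These proofs quote no result from the literature.

\section{Preliminaries on Banach spaces and links}\label{sec:prelim}

\subsection{Uniform curvedness}
For a Banach space $X$ and $\delta>0$, consider all operators $S$ between scalar $L^2$-spaces that have norm at most $\delta$ and are contractions for both the $L^1$-norms and the $L^\infty$-norms. Let $\Delta_X(\delta)$ be the supremum of the norms of the operators $S\otimes\mathrm{id}_X$ between the corresponding $X$-valued $L^2$-spaces.

\begin{dfn}[\cite{Pis10}]
The space $X$ is \emph{uniformly curved} if $\lim_{\delta\to0}\Delta_X(\delta)=0$.
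\end{dfn}

\subsection{Links and Markov operators}
Let $M$ be a $2$-complex with vertex set $M_0$. Let $\mathcal T$ be the set of ordered triples $(u,v,w)$ of vertices that span a triangle, and let $\mathcal T_u$ be the finite, non-empty set of those that start with $u$.

The \emph{link} $L=L(u)$ is the graph on the neighbours of $u$ in which $v\sim w$ if $(u,v,w)\in\mathcal T$. It carries the probability measure $\nu(v)=\deg_L(v)/|\mathcal T_u|$, which is the law of the second entry of a uniformly chosen element of $\mathcal T_u$. For a scalar or vector-valued function $f$ on the vertices of $L$, put
\[
  A_Lf(v)=\frac{1}{\deg_L(v)}\sum_{w\sim v}f(w),\qquad \Pi_Lf=\sum_w\nu(w)f(w).
\]
We regard $\Pi_Lf$ as a constant function and denote the kernel of $\Pi_L$ in $L^p(L,\nu;X)$ by $L^p_0(L,\nu;X)$, omitting $X$ in the scalar case. Both operators take averages and preserve $\nu$, so they are contractions on $L^p(L,\nu;X)$ for $1\leq p\leq\infty$. Since $A_L$ fixes the constants, we have
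\begin{equation}\label{eq:factor}
  A_L-\Pi_L=A_L(1-\Pi_L).
\end{equation}

\section{From small Markov operators to decay of energy}\label{sec:energy}
Fix $1\leq p<\infty$, and let $\Gamma$ act geometrically on a $2$-complex $M$ and by affine isometries on a Banach space $X$. There are finitely many orbits in $M_0$ and in $\mathcal T$, and the stabilizers $\Gamma_u$ and $\Gamma_t$ of $u\in M_0$ and $t\in\mathcal T$ are finite.

If $F\colon\mathcal T\to X$ is a difference of two equivariant maps, then $\|F(t)\|$ depends only on the orbit of $t$. Summing over representatives of the orbits, we set
\[
  \tn{F}=\Bigg(\sum_{t\in\Gamma\backslash\mathcal T}\frac{\|F(t)\|^p}{|\Gamma_t|}\Bigg)^{1/p}.
\]
This is a weighted $\ell^p$-norm, so it satisfies the triangle inequality. We also write it as $\tn{F(u,v,w)}$, where $u$, $v$ and $w$ are dummy variables.

\begin{lem}\label{lem:count}
Let $F$ be as above.
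\begin{enumerate}[(i)]
\item Permuting the three variables of $F$ does not change $\tn{F}$.
\item If $F(u,v,w)=f_u(v)$ does not depend on $w$, then
\[
  \tn{F}^p=\sum_{u\in\Gamma\backslash M_0}\frac{|\mathcal T_u|}{|\Gamma_u|}\,\|f_u\|_{L^p(L(u),\nu;X)}^p.
\]
\end{enumerate}
\end{lem}
\begin{proof}
A permutation of the variables commutes with the action of $\Gamma$ on $\mathcal T$, so it permutes the orbits and preserves stabilizers. This gives (i). Next, an orbit $\Gamma t$ meets $\mathcal T_u$ for exactly one representative $u$, and the intersection is a $\Gamma_u$-orbit with $|\Gamma_u|/|\Gamma_t|$ elements. Hence $\tn{F}^p=\sum_{u\in\Gamma\backslash M_0}|\Gamma_u|^{-1}\sum_{t\in\mathcal T_u}\|F(t)\|^p$, which gives (ii).
\end{proof}

The \emph{energy} of an equivariant map $\varphi\colon M_0\to X$ is $E(\varphi)=\tn{\varphi(v)-\varphi(u)}$. For a vertex $u$ and a neighbour $v$ of $u$, define
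\begin{align*}
  P\varphi(u)&=\text{the mean of $\varphi(w)$ over all $(v',w)$ with $(u,v',w)\in\mathcal T$},\\
  Q\varphi(u,v)&=\text{the mean of $\varphi(w)$ over all $w$ with $(u,v,w)\in\mathcal T$}.
\end{align*}
Affine maps preserve means, so $P\varphi$ and $Q\varphi$ are equivariant. Note that $Q\varphi(u,v)=Q\varphi(v,u)$.

\begin{prp}\label{prp:contraction}
Suppose that $\|A_L-\Pi_L\|_{B(L^p(L,\nu;X))}\leq\lambda$ for every link $L$. Then every equivariant map $\varphi\colon M_0\to X$ satisfies
\[
  \tn{P\varphi(u)-\varphi(u)}\leq E(\varphi)\qquad\text{and}\qquad E(P\varphi)\leq2\lambda E(\varphi).
\]
\end{prp}
\begin{proof}
On the link $L=L(u)$, the function $f_u(v)=\varphi(v)-\varphi(u)$ satisfies
\begin{equation}\label{eq:local}
  \Pi_Lf_u=P\varphi(u)-\varphi(u),\qquad (A_L-\Pi_L)f_u(v)=Q\varphi(u,v)-P\varphi(u).
\end{equation}
These two functions have $L^p$-norm at most $\|f_u\|_p$ and $\lambda\|f_u\|_p$, respectively. Summing over $u$ by Lemma \ref{lem:count}(ii), we obtain the first inequality, as well as
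\[
  \tn{Q\varphi(u,v)-P\varphi(u)}\leq\lambda E(\varphi).
\]
Now exchange $u$ and $v$. By Lemma \ref{lem:count}(i) and the symmetry of $Q\varphi$,
\[
  \tn{Q\varphi(u,v)-P\varphi(v)}\leq\lambda E(\varphi).
\]
The triangle inequality gives $E(P\varphi)=\tn{P\varphi(v)-P\varphi(u)}\leq2\lambda E(\varphi)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:B} and Theorem \ref{thm:A}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $M$ be the complex, and let $\Gamma$ act on $X$ by affine isometries. There are finitely many links up to isomorphism, so Proposition \ref{prp:contraction} applies with some $\lambda<\frac12$.

For each representative $u\in\Gamma\backslash M_0$, the finite group $\Gamma_u$ fixes a point $x_u\in X$, for instance the mean of one of its orbits. Then $\varphi(gu)=gx_u$ defines an equivariant map. By the proposition, we have $E(P^n\varphi)\leq(2\lambda)^nE(\varphi)$ and, for every vertex $u$,
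\[
  \|P^{n+1}\varphi(u)-P^n\varphi(u)\|\leq|\Gamma_u|^{1/p}(2\lambda)^nE(\varphi).
\]
Therefore $P^n\varphi$ converges pointwise to an equivariant map $\psi$. The sum defining the energy is finite, so $E(\psi)=0$. Thus $\psi$ takes the same value at both ends of every edge. As $M$ is connected, $\psi$ is constant, and by equivariance its value is fixed by $\Gamma$.

The last assertion follows from \eqref{eq:factor}, since $1-\Pi_L$ maps into $L^p_0(L,\nu;X)$ and has norm at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $\varepsilon=\varepsilon(X)>0$ with $\Delta_X(\varepsilon/2)<\frac14$, and suppose that $\|A_L\|_{B(L^2_0(L,\nu))}<\varepsilon$. As in \cite{dLdlS}, consider the operator $\frac12(A_L-\Pi_L)$. It is a contraction on $L^1(L,\nu)$ and on $L^\infty(L,\nu)$. On $L^2(L,\nu)$, where $1-\Pi_L$ is an orthogonal projection, its norm is at most $\varepsilon/2$ by \eqref{eq:factor}. By the definition of $\Delta_X$,
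\[
  \|A_L-\Pi_L\|_{B(L^2(L,\nu;X))}\leq2\Delta_X(\varepsilon/2)<\tfrac12,
\]
and Theorem \ref{thm:B} applies with $p=2$.
\end{proof}

We close with three remarks, on which the proofs above do not depend.

\begin{rem}\label{rem:constants}
Let $Y=(Y_0,Y_1)_\theta$ be a complex interpolation space, where $Y_1$ is a Hilbert space and $0<\theta\leq1$. If $X$ is at Banach--Mazur distance at most $\alpha$ from a subquotient of $Y$, then Theorem \ref{thm:A} holds with
\[
  \varepsilon(X)=2(4\alpha)^{-1/\theta}.
\]
Indeed, put $\mu=\|A_L\|_{B(L^2_0(L,\nu))}$. The norm of $A_L-\Pi_L$ is at most $2$ on $L^2(L,\nu;Y_0)$ and equals $\mu$ on $L^2(L,\nu;Y_1)$. By interpolation \cite[Theorems 4.1.2 and 5.1.2]{BL}, it is at most $2^{1-\theta}\mu^\theta$ on $L^2(L,\nu;Y)$. This bound passes to subspaces and quotients of $Y$. Hence the norm on $L^2(L,\nu;X)$ is at most $\alpha2^{1-\theta}\mu^\theta$, which is less than $\frac12$ if $\mu<\varepsilon(X)$.

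For an $L^p$-space with $p\geq2$, we have $\theta=\frac2p$ and obtain $\varepsilon=2^{1-p}$, compared with $2p^{-p/2}2^{-p^2/2}$ in \cite[Remark 5.2]{dLdlS}. Constants of this order were first obtained in \cite{Opp23a}.
\end{rem}

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:B} fails if $<\frac12$ is replaced by $\leq\frac12$. Let $\Gamma$ be the lattice of vectors in $\mathbb Z^3$ with even coordinate sum, and let $M$ be the $2$-complex on $\Gamma$ whose triangles are the triples of points at mutual distance $\sqrt2$. Each link is the graph of the cuboctahedron, which is connected and $4$-regular with adjacency eigenvalues $4$, $2$, $0$ and $-2$. Thus $\|A_L-\Pi_L\|_{B(L^2(L,\nu))}=\frac12$, whereas $\Gamma\cong\mathbb Z^3$ acts on $\mathbb C$ by translations without a fixed point.
\end{rem}

\begin{rem}
The Cayley complex of a triangular presentation may have loops, multiple edges or multiple triangles, which leads to weighted links. The proof covers this case after a change of notation. Let $\mathcal T$ be the set of $2$-cells with an ordering of their three corners, and for $t\in\mathcal T$, let $t_{ij}$ be the oriented edge from corner $i$ to corner $j$. The vertices of $L(u)$ are the oriented edges issuing from $u$, and the weight of a pair $(e,e')$ is the number of $t$ with $t_{12}=e$ and $t_{13}=e'$. Define $Q\varphi(e)$ as the mean, over all $t$ with $t_{12}=e$, of the value of $\varphi$ at the third corner of $t$. This does not depend on the orientation of $e$, and Lemma \ref{lem:count} and \eqref{eq:local} hold as before.
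\end{rem}

\end{document}
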